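\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Pisot matrices and an increasing quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avila and Delecroix proved that, in every dimension, a primitive product of
fully subtractive matrices is Pisot. We give a short proof of their theorem.
The transposed matrices increase the second elementary symmetric polynomial,
and this quadratic form is negative on a hyperplane. That leaves room for only
one eigenvalue outside the open unit disc. The same identity gives an explicit
negative bound for the second Lyapunov exponent.
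\end{abstract}

\section{Introduction}
A square matrix with non-negative integer entries is \emph{Pisot} when it has
a simple eigenvalue of largest modulus and the rest of its spectrum lies in the
open unit disc. It is \emph{primitive} when one of its powers has only positive
entries.

\medskip

Fix $d \geq 2$. For $1 \leq k \leq d$, the \emph{fully subtractive} matrix
$A_{FS}^{(k)}$ is obtained from the $d \times d$ identity matrix by filling the
$k$-th column with ones. In dimension $3$ these matrices are
\[
A_{FS}^{(1)} = \begin{pmatrix}1&0&0\\1&1&0\\1&0&1\end{pmatrix},
\qquad
A_{FS}^{(2)} = \begin{pmatrix}1&1&0\\0&1&0\\0&1&1\end{pmatrix},
\qquad
A_{FS}^{(3)} = \begin{pmatrix}1&0&1\\0&1&1\\0&0&1\end{pmatrix}.
\]
Their transposes are the Arnoux--Rauzy matrices. The purpose of this note is to
give a simpler proof of the main result of~\cite{AD}.

\begin{theorem}[Avila--Delecroix] \label{thm:fs}
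Let $d \geq 2$. A product $A = A_{FS}^{(i_1)} \cdots A_{FS}^{(i_n)}$ is
primitive exactly when $\{i_1, \ldots, i_n\} = \{1, \ldots, d\}$, and in that
case it is Pisot.
\end{theorem}

Arnoux and Ito~\cite{AI} treated $d=3$ through the characteristic polynomial.
For general $d$, Avila and Delecroix locate the Perron--Frobenius eigenvector in
an invariant cone and follow its orbit under the continued fraction algorithm.
On the hyperplanes orthogonal to this orbit the transposed matrices agree with
stochastic matrices, which vary along the orbit, and strict contraction comes
from the positivity of their product.

\medskip

The proof given here needs no invariant cone, no moving hyperplane and no
Perron--Frobenius theorem. It rests on one observation. The transpose of
$A_{FS}^{(k)}$ adds $s = \sum_{j \neq k} z_j$ to the coordinate $z_k$ of a real
vector $z$. Since $s$ is also the coefficient of $z_k$ in
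$\sum_{i<j} z_i z_j$, this polynomial increases by $s^2$.

Both ingredients of the argument have been used elsewhere. The identity is a
case of one found by Shin and Strenner~\cite[Proposition~2.1]{SS} for the
matrices of Penner's construction of pseudo-Anosov maps. They used it to exclude
eigenvalues other than $1$ from the unit circle~\cite[Proposition~2.3]{SS}. The
Arnoux--Rauzy matrices appear as Penner matrices in the work of Liechti and
Strenner~\cite{LS}. Counting eigenvalues by the signature of an increasing form
is the classical inertia theorem for Stein's inequality
(see~\cite{Stein,Cain}), of which we prove the case we need. Our contribution is
to notice that here the form has only one positive direction, so that the two
ideas together give Theorem~\ref{thm:fs}. We have not found this proof in the
literature. It is contained in Sections~\ref{sec:strategy} and~\ref{sec:fs}.

\medskip

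The paper~\cite{AD} also reproves an older result, which it attributes to
Brun~\cite{Brun}, on the matrices
\[
A_{Br}^{(1)} = \begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},
\qquad
A_{Br}^{(2)} = \begin{pmatrix}1&1&0\\1&0&0\\0&0&1\end{pmatrix},
\qquad
A_{Br}^{(3)} = \begin{pmatrix}1&0&1\\1&0&0\\0&1&0\end{pmatrix}.
\]
\begin{theorem}[Brun] \label{thm:brun}
A product $A = A_{Br}^{(i_1)} \cdots A_{Br}^{(i_n)}$ is primitive exactly when
$3 \in \{i_1, \ldots, i_n\}$, and in that case it is Pisot.
\end{theorem}
The quadratic form plays no role for this family. For completeness we give a
direct proof in Section~\ref{sec:brun}. Its key inequality is the one
of~\cite[Section~5]{AD}, and we claim no novelty there.

\medskip

For infinite products, the Pisot property is replaced by the negativity of the
second Lyapunov exponent, which governs the quality of the associated
diophantine approximations~\cite{Lagarias}. In Section~\ref{sec:lyapunov} we
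recover this negativity for the fully subtractive matrices from the same
identity, with an explicit bound.

\section{Strategy} \label{sec:strategy}
We use the following case of the inertia theorem.

\begin{lemma} \label{lem:strategy}
Let $B$ be a $d \times d$ matrix of determinant $1$. Let $q$ be a Hermitian form
on $\CC^d$ such that $q \leq 0$ on some hyperplane $H$ and
\[
q(Bz) > q(z) \qquad \text{for all $z \neq 0$.}
\]
Then, counting multiplicities, $B$ has one eigenvalue of modulus greater than
$1$ and $d-1$ eigenvalues of modulus less than $1$.
\end{lemma}

\begin{proof}
No eigenvalue has modulus $1$, since its eigenvector would satisfy
$q(Bz) = q(z)$. Let $E$ be the sum of the generalized eigenspaces for the
eigenvalues of modulus greater than $1$. If $z \in E$ is non-zero, then
$B^{-m} z \to 0$, so the strictly decreasing sequence $q(B^{-m} z)$ tends to $0$
and $q(z) > 0$. Hence $E \cap H = \{0\}$ and $\dim E \leq 1$. Finally
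$E \neq \{0\}$, because the product of the eigenvalues is $1$.
\end{proof}

\section{Pisot property for the fully subtractive matrices} \label{sec:fs}
We prove Theorem~\ref{thm:fs}. If a letter $k$ is missing, then every factor of
$A$ fixes the basis vector $e_k$, and $A$ is not primitive. Assume from now on
that all letters occur. Each factor is entrywise at least the identity, so
$A \geq A_{FS}^{(k)}$ entrywise for every $k$. Thus every column of $A$ is
positive and $A$ is primitive.

\medskip

Let $B^{(k)}$ be the transpose of $A_{FS}^{(k)}$. It has determinant $1$, and it
acts by adding $s_k(z) = \sum_{j \neq k} z_j$ to the coordinate $z_k$. Consider
the Hermitian form
\[
q(z) = \sum_{i \neq j} z_i \overline{z_j}
     = |z_1 + \cdots + z_d|^2 - \left(|z_1|^2 + \cdots + |z_d|^2\right).
\]
Clearly $q \leq 0$ on the hyperplane $H = \{z_1 + \cdots + z_d = 0\}$. In the
first expression for $q$, the terms that involve $z_k$ add up to
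$2 \operatorname{Re} \big(z_k \overline{s_k(z)}\big)$. Therefore
\begin{equation} \label{eq:identity}
q(B^{(k)} z) = q(z) + 2\,|s_k(z)|^2.
\end{equation}

The transpose $B = B^{(i_n)} \cdots B^{(i_1)}$ of $A$ hence satisfies
$q(Bz) \geq q(z)$. If equality holds, then each factor in turn adds $0$ and
leaves $z$ unchanged. As all letters occur, $s_k(z) = 0$ for every $k$. Then
every coordinate of $z$ equals $z_1 + \cdots + z_d$, which forces $z = 0$
because $d \geq 2$. So Lemma~\ref{lem:strategy} applies to $B$, which has the
same characteristic polynomial as $A$, and $A$ is Pisot. \qed

\section{Pisot property for the Brun matrices} \label{sec:brun}
We prove Theorem~\ref{thm:brun}. For $i = 1,2,3$ respectively, the matrix
$A_{Br}^{(i)}$ and its transpose act by
\begin{align*}
u &\mapsto (u_1+u_2,\,u_2,\,u_3), & &(u_1+u_2,\,u_1,\,u_3), & &(u_1+u_3,\,u_1,\,u_2), \\
y &\mapsto (y_1,\,y_1+y_2,\,y_3), & &(y_1+y_2,\,y_1,\,y_3), & &(y_1+y_2,\,y_3,\,y_1).
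\end{align*}
If the letter $3$ is missing, then $A e_3 = e_3$ and $A$ is not primitive.
Assume that it occurs, and follow a non-zero non-negative vector $u$ under the
maps of the first line. Once the letter $3$ has been applied twice, $u_1$ is
positive and stays so. A third application does the same for $u_2$, and a fourth
for $u_3$. Hence $A^4$ is positive.

\medskip

By the Perron--Frobenius theorem, the spectral radius $\rho$ of $A$ is a simple
eigenvalue with a positive eigenvector $v$. Let $z$ be an eigenvector of the
transpose of $A$ for an eigenvalue $\lambda \neq \rho$, so that
$\sum_j v_j z_j = 0$. Extend $(i_t)$ periodically, let
$M_t = A_{Br}^{(i_1)} \cdots A_{Br}^{(i_t)}$ for $t \geq 0$, and put
$u = M_t^{-1} v$ and $y = M_t^{\mathsf T} z$. Then $\sum_j u_j y_j = 0$.

Each Brun matrix sends positive vectors to positive vectors with $u_1 > u_2$.
The matrix $A_{Br}^{(3)}$ sends the latter into the set
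$\{u_1 > u_2 > u_3 > 0\}$, which all three matrices preserve. Since
$u = \rho^{-m} A_{Br}^{(i_{t+1})} \cdots A_{Br}^{(i_{mn})} v$ for all large $m$,
our vector $u$ lies in this set. Consequently
\[
|y_1 + y_2| = \frac{|(u_1 - u_2) y_2 - u_3 y_3|}{u_1}
\leq \frac{u_1 - u_2 + u_3}{u_1}\, \|y\|_\infty < \|y\|_\infty.
\]
The step from $t$ to $t+1$ discards $y_2$, keeps $y_1$ and $y_3$, and creates
the entry $y_1 + y_2$. By induction, every created entry has modulus less than
$\|z\|_\infty$. From the first occurrence of the letter $3$ onwards, the first
position holds a created entry. The same is true of the third position from the
second occurrence, and of the second position from the third occurrence. Taking
$t = 3n$ gives $\|\lambda^3 z\|_\infty < \|z\|_\infty$, that is
$|\lambda| < 1$. \qed

\section{Lyapunov exponents} \label{sec:lyapunov}
We return to the fully subtractive matrices and to the notation of
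Section~\ref{sec:fs}. Vectors are now real, $\|\cdot\|$ is the Euclidean norm,
and $\sigma_1 \geq \cdots \geq \sigma_d$ denote singular values. A word is
\emph{complete} if it contains all $d$ letters.

\begin{lemma} \label{lem:singular}
Let $\ell \geq d$. If $i_1 \ldots i_n$ contains $m$ disjoint complete blocks of
$\ell$ consecutive letters, then $A = A_{FS}^{(i_1)} \cdots A_{FS}^{(i_n)}$
satisfies
\[
\sigma_2(A)^2 \leq \left(1 - \frac{2}{d\ell}\right)^m.
\]
\end{lemma}

\begin{proof}
Apply the matrices $B^{(k)}$ of one complete block to a vector $z$. Let $z'$ be
the result and $\delta_1, \ldots, \delta_\ell$ the amounts added at the
successive steps. If the letter $k$ is used at step $t$, then $\delta_t$ differs
from $s_k(z)$ by at most $\sum_{r<t} |\delta_r|$. So
$|s_k(z)| \leq \sum_r |\delta_r|$ for every $k$. Moreover
$\sum_k s_k(z)^2 = (d-2)(z_1 + \cdots + z_d)^2 + \|z\|^2$. With the
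Cauchy--Schwarz inequality and~\eqref{eq:identity} we obtain
\[
-q(z) \leq \|z\|^2 \leq \sum_k s_k(z)^2 \leq d\ell \sum_r \delta_r^2
= \frac{d\ell}{2} \big(q(z') - q(z)\big).
\]
Thus $-q(z') \leq -\theta\, q(z)$, where $\theta = 1 - 2/(d\ell) > 0$. The
letters outside the blocks do not increase $-q$, so the transpose $B$ of $A$
satisfies $-q(Bz) \leq -\theta^m q(z) \leq \theta^m \|z\|^2$ for all $z$. On the
hyperplane $B^{-1} H$ the left-hand side equals $\|Bz\|^2$, and the min-max
principle gives $\sigma_2(B)^2 \leq \theta^m$.
\end{proof}

Let $\mu$ be an ergodic shift-invariant probability measure on
$\{1, \ldots, d\}^\NN$. Its \emph{Lyapunov exponents} are the $\mu$-almost sure
limits
\[
\gamma_j = \lim_{n \to \infty} \frac1n
\log \sigma_j \left(A_{FS}^{(x_0)} \cdots A_{FS}^{(x_{n-1})}\right).
\]
The inequalities $\gamma_1 > 0 > \gamma_2$ are obtained in~\cite[Section~6]{AD}
from a general criterion based on orthogonal hyperplanes (see
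also~\cite{BST}). Here they follow from Lemma~\ref{lem:singular}.

\begin{theorem} \label{thm:lyapunov}
If every letter has positive measure, then $\gamma_1 > 0 > \gamma_2$. More
precisely, for every complete word $w$ of length $\ell$, the measure of the
cylinder $[w]$ gives the bound
\[
\gamma_2 \leq - \frac{\mu([w])}{d\,\ell^2}.
\]
\end{theorem}

\begin{proof}
By Birkhoff's theorem, the prefix of length $n$ of almost every sequence
contains $\mu([w])\,n + o(n)$ occurrences of $w$. Choosing from left to right,
we can keep a proportion at least $1/\ell$ of them that are pairwise disjoint.
Lemma~\ref{lem:singular} and the inequality $\log(1-t) \leq -t$ give the bound.

If every letter has positive measure, then almost every sequence has a complete
prefix, so $\mu([w]) > 0$ for some complete $w$ and $\gamma_2 < 0$. The exponents
add up to $0$ because the determinants are $1$, and hence $\gamma_1 > 0$.
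\end{proof}

\end{document}
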